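\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{rem}{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ml}{M^{(\le\ell)}}
\newcommand{\im}{\mathrm i}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title{The size and the radius of codes identifying sets of vertices in hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $C$ of vertices of the $n$-dimensional hypercube is an
\emph{$(r,\le\ell)$-identifying code} if every set $X$ of at most $\ell$
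vertices is determined by the elements of $C$ within distance $r$ from $X$.
For fixed $\ell$ and $r$ slightly below $n/2$, Janson and Laihonen found such
codes of size $O(n^{3/2})$, against a linear lower bound.

We prove that the order $n^{3/2}$ is optimal for every fixed $\ell\ge4$,
whatever the radius. We also determine the largest possible radius, which they
left open: for $\ell\ge3$ and $r\ge1$, a code exists if and only if
$r\le\lfloor n/2\rfloor+2-\ell$.
\end{abstract}

\section{Introduction}

Identifying codes go back to the work of Karpovsky, Chakrabarty and Levitin
\cite{kcl} on fault diagnosis, and the hypercube has been one of their main
settings ever since; see the survey \cite{hjl}. Codes whose radius is
proportional to the dimension were studied by Honkala and Lobstein \cite{hl},
by Exoo, Laihonen and Ranto \cite{elr} and by Janson and Laihonen \cite{jl}.
Such codes are exponentially large unless the radius is close to half the
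dimension. In this paper we ask how small they can become, and how close to half
the dimension the radius can be.

We write $[n]=\{1,\dots,n\}$ and $H_n=\{-1,1\}^n$, and call the elements of
$H_n$ \emph{words}. For real or complex vectors, $\ip uv=\sum_iu_iv_i$, and
$u(A)=\sum_{i\in A}u_i$ for $A\subseteq[n]$. The set of coordinates in which two
words $x$ and $y$ differ is $D(x,y)$, and their \emph{distance} is
$d(x,y)=|D(x,y)|$. The word $x^A$ is obtained from $x$ by negating the
coordinates in $A$. The \emph{ball} with centre $x$ and integer radius $r$ is
\[
B_r(x)=\{c\in H_n: d(c,x)\le r\}=\{c\in H_n:\ip cx\ge n-2r\},
\]
and $B_r(X)=\bigcup_{x\in X}B_r(x)$. We put $\theta=n-2r$ throughout. Note that
the inner product of any two words has the same parity as $\theta$.

\begin{defin}
A set $C\subseteq H_n$ is an \emph{$(r,\le\ell)$-identifying code} if the sets
$B_r(X)\cap C$, where $X\subseteq H_n$ and $|X|\le\ell$, are all different. The
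smallest size of such a code is $\Ml_r(n)$, which is $\infty$ if there is none.
Moreover,
\[
\Ml(n)=\min_{r\ge0}\Ml_r(n).
\]
\end{defin}

\begin{ex}\label{Ebasic}
(i) The whole space $H_n$ is $(0,\le\ell)$-identifying, so $\Ml(n)$ is finite.

(ii) If some code is $(r,\le\ell)$-identifying, then so is $H_n$. Hence a code
exists if and only if the unions $B_r(X)$ with $|X|\le\ell$ are all different.

(iii) A code $C$ has only $2^{|C|}$ subsets, so $\Ml(n)\ge\ell n-O(1)$ for fixed
$\ell$.
\end{ex}

Janson and Laihonen \cite[Theorem 4]{jl} proved, for fixed $\ell\ge1$ and
$0<a<b$, that
\begin{equation}\label{JL}
\Ml_r(n)=O(n^{3/2})\qquad\text{when}\quad
\frac n2-b\sqrt n\le r\le\frac n2-a\sqrt n .
\end{equation}
They compared this with the bound in Example~\ref{Ebasic}(iii), and to our
knowledge no superlinear lower bound on $\Ml(n)$ has been known for any fixed
$\ell$. Theorems \ref{Tell} and \ref{Tupper} together close the gap of order
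$\sqrt n$ for all $\ell\ge4$, and show that the dependence on $\ell$ is
exponential.

\begin{thm}\label{Tsize}
There is an absolute constant $\kappa>0$ such that, for $4\le\ell\le n/4$,
\[
\kappa\,4^\ell n^{3/2}\le\Ml(n)\le 9(\ell+1)16^\ell n^{3/2}.
\]
In particular, $\Ml(n)=\Theta(n^{3/2})$ for every fixed $\ell\ge4$.
\end{thm}

For $\ell\ge3$, the largest radius admitting a code is stated as unknown in
\cite{jl}. That paper shows that the radius $\lfloor n/2\rfloor-L$ is possible
for fixed $L\ge2^\ell$ and large $n$, and quotes from earlier work the necessary
condition $r\le\lfloor n/2\rfloor+2-\ell$. We prove that this condition is also
sufficient, in every dimension. The case $r=1$ follows from a result of Laihonen
\cite{lai}.

\begin{thm}\label{Tradius}
Let $\ell\ge3$ and $r\ge1$. There is an $(r,\le\ell)$-identifying code in $H_n$
if and only if $r\le\lfloor n/2\rfloor+2-\ell$.
\end{thm}

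\begin{rem}
A ball separates the ends of a random edge of the hypercube with probability
$O(n^{-1/2})$, so the usual double counting only gives a lower bound of order
$\sqrt n$. We gain a factor $n$ by showing that, for $\theta=O(\sqrt n)$, the
ends of \emph{every} edge must be separated by $\Omega(n)$ codewords. Otherwise
three further words would cover all the separating codewords, and so hide the
difference between the two ends. For $\ell\le3$ there is no room for three
further words, and we do not determine the order of $\Ml(n)$ in these cases.
\end{rem}

Section~\ref{Sbasic} collects two standard estimates. In Section~\ref{Spierce}
we show how to pierce many balls with three words, and the lower bounds are
deduced in Section~\ref{Slower}. There we also show that, for $\ell\ge6$, the
radii in \eqref{JL} are the only ones giving codes of the optimal order. The
upper bound in Theorem~\ref{Tsize} is proved in Section~\ref{Ssmall}.
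Section~\ref{Sradius}, which is independent of the others, contains the proof of
Theorem~\ref{Tradius}.

\section{Some basic estimates}\label{Sbasic}

We use the well-known inequalities
\begin{equation}\label{central}
\frac1{2\sqrt N}\le2^{-N}\binom N{\lfloor N/2\rfloor}\le\frac1{\sqrt N},
\qquad N\ge1,
\end{equation}
and the convention that $\binom Nk=0$ unless $0\le k\le N$.

\begin{lemma}\label{Lbinom}
Let $N\ge1$, let $k$ be an integer and put $s=N-2k$. Then
\[
(N+s^2)\,2^{-N}\binom Nk\le8\sqrt N\,e^{-s^2/(8N)}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $0\le k\le N/2$. For $k<j\le N/2$,
\[
\binom N{j-1}\Big/\binom Nj=1-\frac{N-2j+1}{N-j+1}\le e^{-(N-2j+1)/N},
\]
and the sum of $N-2j+1$ over these $j$ is at least $(s^2-1)/4$. Thus
\eqref{central} gives $2^{-N}\binom Nk\le2N^{-1/2}e^{-s^2/(4N)}$. It remains to
apply $(1+y)e^{-y/8}\le4$ with $y=s^2/N$.
\end{proof}

Spencer's theorem \cite{spencer} says that there is an absolute constant $K$
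with the following property: given $m$ linear forms in at most $m$ variables,
with coefficients in $[-1,1]$, the variables can be given values $\pm1$ so that
every form has absolute value at most $K\sqrt m$. We need a known consequence,
obtained by the rounding method of Lov\'asz, Spencer and Vesztergombi
\cite{lsv}. Put $\sigma=2K+1$.

\begin{lemma}\label{Lround}
For $c_1,\dots,c_m\in H_N$ and $\xi\in[-1,1]^N$ there is a word $z\in H_N$ such
that $|\ip{c_j}{z-\xi}|\le\sigma\sqrt m$ for all $j$.
\end{lemma}

\begin{proof}
As long as more than $m$ coordinates of $\xi$ lie in $(-1,1)$, we can move these
coordinates, without changing any $\ip{c_j}\xi$, until one of them reaches
$\pm1$. So assume that there are at most $m$ of them. Changing them by at most
$1$ in total, we make them multiples of $2^{-t}$ for some $t$. For
$k=t,t-1,\dots,1$ in turn, add $\pm2^{-k}$ to every coordinate that is an odd
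multiple of $2^{-k}$. Finally, add $\pm1$ to every zero coordinate. If the signs
in each step are chosen by Spencer's theorem, the total change of $\ip{c_j}\xi$
is at most $1+2K\sqrt m$.
\end{proof}

\section{Piercing balls with three words}\label{Spierce}

The complex plank theorem of Ball \cite{ball} states that, for unit vectors
$v_j$ in a complex Hilbert space and weights $p_j>0$ with sum $1$, some unit
vector has inner product of modulus at least $\sqrt{p_j}$ with each $v_j$. We
need a version in which every coordinate of the vector is bounded. The method of
maximizing a weighted product of the linear forms and then using subharmonicity
is taken from the proofs of Ortega-Moreno \cite{om} and of Glazyrin, Karasev and
Polyanskii \cite{gkp}. Here we include a barrier term for each coordinate.

\begin{lemma}\label{Lplank}
Let $c_1,\dots,c_m\in H_N$, and let $p_1,\dots,p_m$ be positive numbers with sum
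$1$. There is $\zeta\in\mathbb C^N$ with $|\zeta_i|\le1$ for all $i$ and
\[
|\ip{c_j}\zeta|\ge\frac{N\sqrt{p_j}}{20}\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
On the open polydisc $\{\zeta:|\zeta_i|<1\text{ for all }i\}$, let
\[
\Phi(\zeta)=\sum_{k=1}^mp_k\log|\ip{c_k}\zeta|
+\frac1N\sum_{i=1}^N\log(1-|\zeta_i|^2).
\]
The function $e^\Phi$ is continuous, is not identically zero, and tends to zero
at the boundary. Hence $\Phi$ has a finite maximum at some point $\zeta$.
Differentiating $\Phi(t\zeta)$ at $t=1$, we obtain
\[
\sum_{i=1}^N\frac{|\zeta_i|^2}{1-|\zeta_i|^2}=\frac N2 .
\]
Consequently, the set $J=\{i:|\zeta_i|^2\le1/2\}$ has at least $N/2$ elements.

Fix $j$ and put $\rho=\sqrt{p_j}/4$. Let $u$ agree with $c_j$ on $J$ and vanish
elsewhere. The points $\zeta+\rho e^{\im\varphi}u$ lie in the polydisc, since
$2^{-1/2}+1/4<1$. We compare the mean of $\Phi$ over this circle with
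$\Phi(\zeta)$, term by term.

The mean of $\log|a+be^{\im\varphi}|$ is $\log\max\{|a|,|b|\}$. Thus no term of
the first sum decreases. Since $\ip{c_j}u=|J|$, the term with $k=j$ increases by
at least $p_j\log(\rho|J|/|\ip{c_j}\zeta|)$.

In the second sum only the terms with $i\in J$ change. Let $s=|\zeta_i|^2\le1/2$.
Then
\[
1-|\zeta_i+\rho e^{\im\varphi}u_i|^2=a-b\cos(\varphi-\varphi_0)
\]
for some $\varphi_0$, where $a=1-s-\rho^2\ge7/16$ and $b=2\rho\sqrt s<a$. The
mean of the logarithm of this expression is
$\log\frac12\bigl(a+\sqrt{a^2-b^2}\bigr)$, and
\[
\frac{a+\sqrt{a^2-b^2}}2\ge a-\frac{b^2}{2a}
\ge1-s-\frac{23}7\rho^2\ge(1-s)(1-7\rho^2).
\]
As $7\rho^2<1/2$, we have $\log(1-7\rho^2)\ge-14\rho^2$. Hence the second sum,
with its factor $1/N$, decreases by at most $14\rho^2=7p_j/8$.

The mean cannot exceed the maximum, so $\log(\rho|J|/|\ip{c_j}\zeta|)\le7/8$.
The result follows because $\rho|J|\ge N\sqrt{p_j}/8$ and $8e^{7/8}<20$.
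\end{proof}

Put $\gamma=\min\{\sigma^{-2},120^{-2}\}$. To a ball of radius $r$ in $H_N$ we
give the \emph{weight} $N+(N-2r)^2$.

\begin{thm}\label{Tpierce}
Let $u\in H_N$, and consider a family of balls in $H_N$ of total weight at most
$\gamma N^2$. There is a set $Z\subseteq H_N\setminus\{u\}$ with $|Z|\le3$ that
meets every ball of the family.
\end{thm}

\begin{proof}
Let the balls be $B_{r_j}(c_j)$, $j=1,\dots,m$, with weights $q_j$. We may assume
$m\ge1$. Since $q_j\ge N$, we have $m\le\gamma N$, and in particular $N\ge4$.
Lemma~\ref{Lplank} with $p_j=q_j/\sum_kq_k$ gives $\zeta$ such that
\[
|\ip{c_j}\zeta|\ge\frac{\sqrt{q_j}}{20\sqrt\gamma}\ge6\sqrt{q_j}
\qquad\text{for all }j.
\]
Let $\omega=e^{2\pi\im/3}$ and
$\xi_k=\operatorname{Re}(\omega^k\zeta)\in[-1,1]^N$ for $k=1,2,3$. For every
complex number $w$, one of the three numbers $\omega^kw$ has real part at least
$|w|/2$. Hence for every $j$ there is a $k$ with $\ip{c_j}{\xi_k}\ge3\sqrt{q_j}$.

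Round each $\xi_k$ to a word $z_k$ by Lemma~\ref{Lround}. The error in the $j$th
inner product is at most $\sigma\sqrt m\le\sqrt N\le\sqrt{q_j}$. So for every $j$
there is a $k$ with
\[
\ip{c_j}{z_k}\ge2\sqrt{q_j}\ge|N-2r_j|+\sqrt N\ge N-2r_j+2,
\]
that is, $d(c_j,z_k)\le r_j-1$. If some $z_k$ equals $u$, we can therefore
replace it by a neighbour of $u$.
\end{proof}

Two words are not enough, as is seen from Knuth's balancing construction
\cite{knuth} (see also \cite{abco}).

\begin{ex}\label{Eknuth}
Let $t=N-2r\ge2$ and $m=\lceil N/(t-1)\rceil$. Choose words $c_0,\dots,c_m$ with
$c_m=-c_0$ and with consecutive distances less than $t$. Suppose that
$\{z_1,z_2\}$ meets all the balls $B_r(\pm c_j)$. Since $B_r(c_j)$ and
$B_r(-c_j)$ are disjoint, $z_1$ lies in one of them, so $|\ip{c_j}{z_1}|\ge t$
for all $j$. This is impossible, because the sequence $\ip{c_j}{z_1}$ changes
sign and its steps are smaller than $2t$. For $t$ of order $\sqrt N$, the total
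weight of these balls is only $O(N^{3/2})$.
\end{ex}

\section{Lower estimates on the size}\label{Slower}

Our bounds remain valid when every codeword is allowed its own radius, as in the
search problem of Kim \emph{et al.}\ \cite{kim}.

\begin{defin}
A family $\cB$ of balls in $H_n$ is \emph{$\ell$-identifying} if no two different
sets of at most $\ell$ words meet exactly the same members of $\cB$.
\end{defin}

Thus $C$ is an $(r,\le\ell)$-identifying code if and only if the balls $B_r(c)$,
$c\in C$, form an $\ell$-identifying family.

\begin{thm}\label{Tfour}
Let $\cB$ be a $4$-identifying family in $H_n$, with radii $r_B$. Then
\[
|\cB|\ge\sum_{B\in\cB}e^{-(n-2r_B)^2/(8n)}>\frac\gamma{16}\,n^{3/2}.
\]
\end{thm}

\begin{proof}
For $x\in H_n$, let $x'=x^{\{1\}}$, and let $\cS(x)$ consist of the members of
$\cB$ that contain exactly one of $x$ and $x'$. We claim that $\cS(x)$ has total
weight greater than $\gamma n^2$. If not, Theorem~\ref{Tpierce} gives a set $Z$
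with $|Z|\le3$ and $x\notin Z$ that meets every ball in $\cS(x)$. The sets
$Z\cup\{x\}$ and $Z\cup\{x'\}$ are different. Both meet every ball in $\cS(x)$,
and any other ball of $\cB$ meets either both or neither. This is a
contradiction.

Now choose $x$ uniformly at random. A ball $B_r(c)$ of $\cB$ belongs to $\cS(x)$
if and only if $c$ and $x$ differ in exactly $r$ of the last $n-1$ coordinates.
This has probability
\[
2^{-(n-1)}\binom{n-1}r\le2\cdot2^{-n}\binom nr .
\]
Taking the expectation of the total weight of $\cS(x)$ and using
Lemma~\ref{Lbinom}, we obtain
\[
\gamma n^2<16\sqrt n\sum_{B\in\cB}e^{-(n-2r_B)^2/(8n)}.\qedhere
\]
\end{proof}

Each additional word to be identified gains a factor $4$.

\begin{thm}\label{Tell}
If $4\le\ell\le n/4$ and $\cB$ is an $\ell$-identifying family in $H_n$, then
\[
|\cB|\ge\frac\gamma{70}\,4^{\ell-4}n^{3/2}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{Tfour} we may assume that $h=\ell-4\ge1$. Put $N=n-2h$, so that
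$N\ge n/2\ge10$. For a word $x$, let $\tilde x\in H_N$ be formed by its last $N$
coordinates, and let $y_k=x^{\{2k-1,2k\}}$ for $k=1,\dots,h$. Let $\cS(x)$
consist of the members of $\cB$ that contain $x$ but none of the $y_k$.

We have $d(c,y_k)=d(c,x)+2$ if $c$ agrees with $x$ in both of the coordinates
$2k-1$ and $2k$, and $d(c,y_k)\le d(c,x)$ otherwise. Hence a ball $B_r(c)$ of
$\cB$ belongs to $\cS(x)$ if and only if
\begin{equation}\label{inS}
c_i=x_i\ \text{ for }i\le2h,\qquad\text{and}\qquad
d(\tilde c,\tilde x)\in\{r-1,r\}.
\end{equation}

Suppose that the corresponding balls $B_r(\tilde c)$ in $H_N$ have total weight
at most $\gamma N^2$. By Theorem~\ref{Tpierce}, they are pierced by at most three
words different from $\tilde x$. Prefixing the first $2h$ coordinates of $x$ to
these words, we obtain a set $Z\subseteq H_n\setminus\{x\}$ that meets every ball
in $\cS(x)$. The set $Y=Z\cup\{y_1,\dots,y_h\}$ has at most $\ell-1$ elements,
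does not contain $x$, and meets every ball of $\cB$ that contains $x$. Then $Y$
and $Y\cup\{x\}$ meet the same balls, which is impossible. So the total weight
exceeds $\gamma N^2$ for every $x$.

For a uniformly random $x$, the event \eqref{inS} has probability
$4^{-h}2^{-N}\bigl(\binom Nr+\binom N{r-1}\bigr)$. Since $N\ge8$,
\[
N+(N-2r)^2\le2\bigl(N+(N-2r+2)^2\bigr).
\]
By Lemma~\ref{Lbinom}, applied with $k=r$ and $k=r-1$, each ball therefore
contributes at most $24\cdot4^{-h}\sqrt N$ to the expected weight. Consequently
$|\cB|>\gamma4^hN^{3/2}/24$, and $N\ge n/2$ gives the result.
\end{proof}

Theorem~\ref{Tfour} shows that a code is large when $\theta$ is much greater than
$\sqrt n$. With two more words we can also treat small $\theta$.

\begin{thm}\label{Tsix}
If $\ell\ge6$, $n\ge2$ and $\theta=n-2r>0$, then
\[
\Ml_r(n)\ge\frac\gamma{32}\,n^{3/2}
\max\Bigl\{e^{\theta^2/(8n)},\frac{\sqrt n}\theta\Bigr\}.
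\]
\end{thm}

\begin{proof}
The first bound follows from Theorem~\ref{Tfour}. For the second, let $C$ be an
$(r,\le\ell)$-identifying code, and define $x'$ and $\cS(x)$ for its balls as in
the proof of that theorem. For $y\ne\pm x$, let $\cS(x,y)$ consist of the balls
in $\cS(x)$ that contain neither $y$ nor $-y$. Its total weight exceeds
$\gamma n^2$. Indeed, otherwise it is pierced by a set $Z$ with $|Z|\le3$ and
$x\notin Z$, and the different sets $Z\cup\{y,-y,x\}$ and $Z\cup\{y,-y,x'\}$ meet
the same balls.

Choose $x$ uniformly, and then $y$ uniformly from $H_n\setminus\{x,-x\}$. The
ball $B_r(c)$ misses $y$ and $-y$ exactly when $r<d(c,y)<n-r$. Given $x$, this
has probability at most $2\theta/\sqrt n$ by \eqref{central}. The calculation in
the proof of Theorem~\ref{Tfour} now gives
$\gamma n^2<16\sqrt n\cdot(2\theta/\sqrt n)\,|C|$.
\end{proof}

\begin{cor}
Let $\ell\ge6$ be fixed and let $r=r(n)$. Then $\Ml_r(n)=O(n^{3/2})$ if and only
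if $n/2-r$ lies between two positive constant multiples of $\sqrt n$ for all
large $n$.
\end{cor}

\begin{proof}
If $\theta\le0$, then $B_r(x)\cup B_r(-x)=H_n$ for all $x$, and there is no code
for $n\ge2$. For $\theta>0$, combine Theorem~\ref{Tsix} with \eqref{JL}.
\end{proof}

\section{Small codes}\label{Ssmall}

For fixed $\ell$, the upper bound in Theorem~\ref{Tsize} is contained in
\eqref{JL}, up to the value of the constant. As in \cite{elr} and \cite{jl} we
choose the codewords at random, but a correlation inequality makes the constant
explicit and only exponential in $\ell$.

\begin{thm}\label{Tupper}
For all $n,\ell\ge1$ we have $\Ml(n)\le9(\ell+1)16^\ell n^{3/2}$.
\end{thm}

\begin{proof}
Let $r$ be the largest integer with
$2^{-n}\sum_{i<r}\binom ni\le4^{-\ell}/2$. Then $0\le r\le n/2$. The ratio
$\sum_{i\le r}\binom ni\big/\binom nr$ increases with $r$, so by \eqref{central}
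it is at most $2\sqrt n$. By the maximality of $r$,
\begin{equation}\label{shell}
2^{-n}\binom nr\ge\frac{4^{-\ell}}{4\sqrt n}.
\end{equation}

Let $x,y_1,\dots,y_\ell$ be words with $y_k\ne x$ for all $k$. By symmetry assume
$x=(1,\dots,1)$, and put $A_k=D(x,y_k)$. Then $d(c,y_k)>d(c,x)$ if and only if
$c(A_k)\ge1$. For a uniformly random word $c$, this is an increasing event of
probability at least $1/4$. By Harris's inequality \cite{harris}, increasing
events are positively correlated. So the intersection $E$ of these $\ell$ events
has probability at least $4^{-\ell}$.

Let $e_i$ be the proportion of the words at distance $i$ from $x$ that belong to
$E$. Since $E$ is increasing, $e_0\ge e_1\ge\dots\ge e_n$. Hence
\[
4^{-\ell}\le2^{-n}\sum_{i<r}\binom ni+e_r,
\]
and $e_r\ge4^{-\ell}/2$. Together with \eqref{shell}, this shows that a random
word lies in $B_r(x)$ and in none of the $B_r(y_k)$ with probability at least
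$p=16^{-\ell}/(8\sqrt n)$.

Take $m=\lceil(\ell+1)n/p\rceil$ independent random words. There are at most
$2^{(\ell+1)n}$ choices of $x,y_1,\dots,y_\ell$, and
$2^{(\ell+1)n}(1-p)^m<1$. Thus there is a set $C$ of at most $m$ words that
contains a suitable word for every choice. If $X\ne Y$ have size at most $\ell$
and, say, $x\in X\setminus Y$, then $C$ contains a word of
$B_r(x)\setminus B_r(Y)$. So $C$ is $(r,\le\ell)$-identifying.
\end{proof}

This completes the proof of Theorem~\ref{Tsize}.

\begin{problem}
What is the order of $\Ml(n)$ for $\ell\le3$? In particular, does the lower bound
of order $n^{3/2}$ hold for $\ell=3$? By Example~\ref{Eknuth}, this cannot be
proved by piercing an arbitrary family of small weight with two words.
\end{problem}

\section{On the largest radius}\label{Sradius}

In view of Example~\ref{Ebasic}(ii), we have to understand how a ball can be
covered by other balls of the same radius. We start with two lemmas on signings
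of set systems. The first part of the next lemma is of the same type as the
bound of Manurangsi and Suksompong \cite{ms} for agreeable sets, and it is proved
by the linear algebra argument of Beck and Fiala \cite{bf}. We also need the case
of equality. A set is called \emph{odd} or \emph{even} according to its size.

\begin{lemma}\label{Lweak}
Let $A_1,\dots,A_\ell$ be subsets of a finite set $V$, and call
$c\in\{-1,1\}^V$ \emph{admissible} if $c(A_k)\ge0$ for all $k$. Then some
admissible $c$ has $c(V)\le\ell$. If no admissible $c$ has $c(V)<\ell$, then the
sets $A_k$ are odd and form a partition of $V$.
\end{lemma}

\begin{proof}
Let $\xi$ be a vertex of the nonempty polytope
\[
\{\xi\in[-1,1]^V:\xi(A_k)=0\text{ for all }k\},
\]
and let $F=\{i:|\xi_i|<1\}$. Since there are $\ell$ equations, $|F|\le\ell$.
Define $c^+$ and $c^-$ from $\xi$ and $-\xi$, respectively, by replacing the
coordinates in $F$ by $1$. Both are admissible, and
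$c^+(V)+c^-(V)=2|F|\le2\ell$. This proves the first assertion.

Assume now that every admissible $c$ has $c(V)\ge\ell$. Then $|F|=\ell$ and
$c^+(V)=c^-(V)=\ell$. Let $i\in F$. By the symmetry between $\xi$ and $-\xi$, we
may assume $\xi_i\le0$. Changing $c^+_i$ to $-1$ must destroy admissibility, so
$i$ lies in a set $A_k$ with
\[
1\ge c^+(A_k)=\sum_{j\in F\cap A_k}(1-\xi_j).
\]
All terms of the sum are positive, and the term with $j=i$ is at least $1$. Hence
$F\cap A_k=\{i\}$ and $c^+(A_k)=1$, so $A_k$ is odd. Since $|F|=\ell$, it follows
that every $A_k$ is odd and contains exactly one point $f_k$ of $F$, and that
these points are different.

Finally, let $j\notin F$. One of $c^+$ and $c^-$ has the value $1$ at $j$. This
value cannot be lowered, so $j$ lies in some $A_k$. The other one has the value
$-1$ at $j$. If $j$ belonged to two sets $A_k$ and $A_{k'}$, we could raise this
value and lower those at $f_k$ and $f_{k'}$, obtaining an admissible $c$ with
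$c(V)=\ell-2$. Thus $j$ lies in exactly one set.
\end{proof}

\begin{lemma}\label{Lstruct}
Let $A_1,\dots,A_\ell$ be nonempty subsets of $[n]$ such that, for all
$c\in H_n$,
\begin{enumerate}
\item[\textup{(a)}] if $c(A_k)\ge1$ for all $k$, then $c([n])\ge2\ell-2$;
\item[\textup{(b)}] if $c(A_k)\ge2$ for all $k$, then $c([n])\ge2\ell$.
\end{enumerate}
Then one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] The sets form a partition of $[n]$, and at most two of them
are odd.
\item[\textup{(ii)}] One point lies in none or in two of the sets, every other
point lies in exactly one, and exactly one of the sets is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the number of odd sets, and let $T$ be a smallest set meeting all
the even sets. Clearly $|T|\le\ell-\nu$.

1) Suppose first that $\nu=0$ or $|T|\le\ell-2$. Put $h=\ell$ if $\nu=0$, and
$h=\ell-2$ otherwise, so that $|T|\le h$. By (a), or by (b) and parity when
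$\nu=0$,
\begin{equation}\label{hl}
c(A_k)\ge1\text{ for all }k\quad\Longrightarrow\quad c([n])\ge h+\ell .
\end{equation}
Let $V=[n]\setminus T$. If $c$ equals $1$ on $T$ and $c(A_k\cap V)\ge0$ for all
$k$, then $c(A_k)\ge1$ for all $k$. For even sets this holds because they meet
$T$, and for odd sets it holds by parity. So \eqref{hl} gives
$c(V)\ge h+\ell-|T|\ge\ell$. By Lemma~\ref{Lweak}, $|T|=h$ and the sets
$A_k\cap V$ are odd and partition $V$.

If $|A_k\cap T|\ge2$ for some $k$, take $c$ equal to $1$ on $T$, with sum $-1$ on
$A_k\cap V$ and sum $1$ on each of the other parts of $V$. Then
$c([n])=h+\ell-2$, contrary to \eqref{hl}. Hence every even set has exactly one
point in $T$, and by parity the odd sets miss $T$. By minimality, each of the $h$
points of $T$ lies in at least one of the $\ell-\nu$ even sets. Therefore
$\nu\le2$. We obtain (i) if $\nu\in\{0,2\}$, and (ii) if $\nu=1$.

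2) Suppose then that $\nu\ge1$ and $|T|\ge\ell-1$. Now there is exactly one odd
set, say $A_\ell$, and the even sets $A_1,\dots,A_{\ell-1}$ are pairwise
disjoint. Let $U$ be the complement of their union, and put
\[
U_0=U\setminus A_\ell,\qquad
\beta=\sum_{k<\ell}\min\{|A_k\cap A_\ell|,2\}.
\]
Define $c$ as follows. On each $A_k$ with $k<\ell$ it has sum $2$, and as many of
its entries $1$ as possible are placed in $A_\ell$. This gives
$c(A_k\cap A_\ell)\ge\min\{|A_k\cap A_\ell|,2\}$. On $U\cap A_\ell$ it has sum
$t\in\{0,1\}$, and on $U_0$ it equals $-1$. Then
\[
c(A_\ell)\ge\beta+t,\qquad c([n])=2\ell-2+t-|U_0|.
\]
Since $A_\ell$ is odd, $c(A_\ell)\ge1$, and (a) yields $|U_0|\le t$. Since
$c([n])<2\ell$, condition (b) yields $\beta+t\le1$. Hence $\beta+|U_0|\le1$,
which means that (i) or (ii) holds.
\end{proof}

\begin{cor}\label{Ccover}
Let $r\ge1$ and $\theta\ge2\ell-4$. Suppose that $B_r(x)\subseteq B_r(Y)$, where
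$x\notin Y$ and $|Y|\le\ell$. Then $|Y|=\ell$, and the sets $D(x,y)$, $y\in Y$,
satisfy \textup{(i)} or \textup{(ii)} of Lemma~\ref{Lstruct}.
\end{cor}

\begin{proof}
Assume $x=(1,\dots,1)$. List the elements of $Y$ as $y_1,\dots,y_\ell$, with
repetitions if necessary, and put $A_k=D(x,y_k)$. Then
\begin{equation}\label{ipy}
\ip cx=c([n]),\qquad\ip c{y_k}=c([n])-2c(A_k).
\end{equation}
If (a) fails for some $c$, then $c([n])\le\theta+1$, and so $c([n])\le\theta$ by
parity. Raise coordinates of $c$ until $c([n])=\theta$. If (b) fails, then in the
same way $c([n])\le\theta+2\le n$, and we raise coordinates until
$c([n])=\theta+2$. In both cases \eqref{ipy} shows that
$c\in B_r(x)\setminus B_r(Y)$, a contradiction.

So Lemma~\ref{Lstruct} applies. A repeated set would have to be a singleton. This
would give two odd sets together with a point lying in two sets, which neither
(i) nor (ii) allows. Hence $|Y|=\ell$.
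\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tradius}]
The condition in the theorem is equivalent to $\theta\ge2\ell-4$.

For completeness we first prove the known necessity. Let $\theta\le2\ell-5$. We
may assume $n\ge2$, since all balls coincide for $n=1$. We may also replace
$\ell$ by the smallest integer $\ell\ge3$ with $\theta\le2\ell-5$. Then
$n\ge2\ell-4$: this is clear for $\ell=3$, and otherwise
$n\ge\theta+2\ge2\ell-4$. Partition $[n]$ into $\ell-1$ nonempty sets $A_k$,
namely a singleton, $\ell-3$ pairs and the rest. Let $x=(1,\dots,1)$, and let $Y$
consist of the words $x^{A_k}$. Suppose that $c\in B_r(x)\setminus B_r(Y)$, and
write $c([n])=\theta+2s$ with $s\ge0$. By \eqref{ipy}, $c(A_k)>s$ for all $k$.
The singleton forces $s=0$, and then $\theta\ge1+2(\ell-3)+1=2\ell-4$, a
contradiction. Thus $B_r(Y)=B_r(Y\cup\{x\})$, and there is no code.

Now let $\theta\ge2\ell-4$, and suppose that $B_r(X)=B_r(Y)$ for different sets
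$X$ and $Y$ of size at most $\ell$. If, say, $X\setminus Y\ne\emptyset$, then
$|Y|=\ell$ by Corollary~\ref{Ccover}. Hence also $Y\setminus X\ne\emptyset$ and
$|X|=\ell$. For $x\in X\setminus Y$, call a coordinate \emph{double for $x$} if
exactly two words of $Y$ differ from $x$ there. The corollary gives the following
facts, which also hold with $X$ and $Y$ interchanged.
\begin{enumerate}
\item[(F1)] In each coordinate at most two words of $Y$ differ from $x$, and at
most one coordinate is double for $x$.
\item[(F2)] If some coordinate is double for $x$, then exactly one word of $Y$ is
at odd distance from $x$, and no coordinate is constant on $Y$.
\item[(F3)] At most two words of $Y$ are at odd distance from $x$.
\end{enumerate}

1) Suppose first that $X=Z\cup\{x\}$ and $Y=Z\cup\{y\}$ with $|Z|=\ell-1$. Let
$i\in D(x,y)$. By (F1), at most one word of $Z$ agrees with $y$ at $i$, and at
most one agrees with $x$. Hence $\ell=3$ and $i$ is double for $x$. This holds
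for every $i\in D(x,y)$, so $d(x,y)=1$. By (F2), both words of $Z$ are at even
distance from $x$. Then all three words of $X$ are at odd distance from $y$,
contrary to (F3).

2) Suppose then that $X\setminus Y$ contains two words $x$ and $x'$, and that
$\ell\ge4$. In a coordinate $i\in D(x,x')$, each word of $Y$ differs from exactly
one of $x$ and $x'$. By (F1), $\ell=4$ and $i$ is double for both, so
$d(x,x')=1$. Each of the four words of $Y$ is therefore at odd distance from $x$
or from $x'$. This contradicts (F2).

3) Suppose finally that $\ell=3$ and $|X\setminus Y|=|Y\setminus X|\ge2$. A
coordinate in which two words of $X\setminus Y$ differ is double for one of them.
By (F2), no coordinate is constant on $Y$, and by symmetry none is constant on
$X$. Let $x_0$ be the coordinatewise majority of $Y$, and $y_0$ that of $X$. By
(F1),
\begin{equation}\label{near}
X\setminus Y\subseteq B_1(x_0),\qquad Y\setminus X\subseteq B_1(y_0).
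\end{equation}
Since no coordinate is constant on $Y$, we have
$\sum_{y\in Y}d(y,y_0)\ge n\ge2r+2\ge4$. So \eqref{near} shows that $X$ and $Y$
have a common word $z$.

Put $w=-z$. As no coordinate is constant on $X$ or on $Y$, we can write
\[
X=\{z,w^{P_1},w^{P_2}\},\qquad Y=\{z,w^{Q_1},w^{Q_2}\},
\]
where $P_1\cap P_2=Q_1\cap Q_2=\emptyset$ and the four sets are different. With
$P=P_1\cup P_2$ and $Q=Q_1\cup Q_2$, we have $x_0=w^Q$ and $y_0=w^P$. By
\eqref{near},
\[
2\ge|P_1\symdiff Q|+|P_2\symdiff Q|=|P|+2|Q\setminus P|.
\]
As $P\ne\emptyset$, this gives $Q\subseteq P$ and $|P|\le2$. By symmetry, $P=Q$.
If $|P|=1$, both $\{P_1,P_2\}$ and $\{Q_1,Q_2\}$ equal $\{\emptyset,P\}$. If
$|P|=2$, then none of the four sets is empty, by \eqref{near}, so both pairs
consist of the two singletons in $P$. In either case $X=Y$, a contradiction.

Hence the unions $B_r(X)$ are all different, and $H_n$ is an
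$(r,\le\ell)$-identifying code.
\end{proof}

\end{document}
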